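\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=14cm,height=22cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\ol{\Q}}
\newcommand{\Kbar}{\ol{K}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\rmH}{\mathrm H}
\newcommand{\calN}{\mathcal N}
\newcommand{\hab}{\hat h_{\mathrm{ab}}}
\newcommand{\htor}{\hat h_{\mathrm{tor}}}

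\begin{document}

\title{The relative Mordell--Lang problem and non-split families of
semi-abelian varieties\footnote{AMS Classification: 11G10, 11G50, 14K15,
14D07. Key words: semi-abelian schemes; canonical heights; Mordell--Lang and
Zilber--Pink conjectures.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a semi-abelian scheme over a curve whose abelian quotient has no
constant part, and a finitely generated group of sections that meets the torus
in a finite group. We study when its specialisations and their division points
meet a subvariety whose dimension along each coset is at most the toric rank of
that coset. The exceptional parameters have bounded height, and they are finite
in number if there is no elliptic factor. For such groups, this proves the
relative Mordell--Lang statement for all subvarieties of totally non-split
extensions of a simple non-isotrivial abelian surface.

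\medskip
\centerline{\textbf{R\'esum\'e}}
\medskip

Soient un sch\'ema semi-ab\'elien sur une courbe, de quotient ab\'elien sans
partie constante, et un groupe de sections de type fini, d'intersection finie
avec le tore. Nous \'etudions quand ses sp\'ecialisations et leurs points de
division rencontrent une sous-vari\'et\'e dont la dimension le long de chaque
translat\'e de sous-groupe est major\'ee par le rang torique de celui-ci. Les
param\`etres exceptionnels sont de hauteur born\'ee, et en nombre fini en
l'absence de facteur elliptique.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Pink's Conjecture~6.1 in~\cite{Pink} contains a version in families of the
Mordell--Lang theorem. Barroero, Capuano, Ge and Tropeano single it out
as~\cite[Conjecture~7.1]{BCGT}. Writing $\Gamma_s^\dv$ for the division hull of
the specialisation at~$s$ of a group of sections~$\Gamma$, it says:
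\begin{quote}
let $A\to S$ be an abelian scheme over $\Qbar$, let $\Gamma$ be a finitely
generated group of sections, and let $X\subset A$ dominate $S$, with
$\dim X<\dim A_s$. If the geometric generic fibre of $X$ is irreducible and lies
in no translate of a proper abelian subvariety by a division point of~$\Gamma$,
then the union of the $X_s\cap\Gamma_s^\dv$ is not Zariski dense in~$X$.
\end{quote}
One can ask the same for semi-abelian schemes, where the Ribet sections of
Bertrand and Edixhoven~\cite{BE} must in general be added to the exceptions; see
also~\cite{GuHuang}.

For $\Gamma=0$ this is the relative Manin--Mumford problem. It was solved by Gao
and Habegger~\cite{GH} for abelian schemes and, after the case of semi-abelian
surfaces~\cite{BMPZ}, by Nguyen-Dang~\cite{ND} in general. For non-zero
$\Gamma$, the results known to us are of two kinds. In the first, $X$ is a
section~\cite{BC,BS,BCGT}. In the second, the ambient group is constant. This is
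so for the abelian Zilber--Pink theorem of~\cite{OAI}, and for the theorem of
Amoroso, Masser and Zannier~\cite{AMZ} on tori, which bounds the height of the
$s$ at which an element of $\Gamma$ not contained in $X$ specialises into~$X$.

Suppose that $X$ has fibres of positive dimension and that the abelian variety
moves. The subvariety obtained by adjoining generators of $\Gamma$ to $X$ is
then degenerate, so that the main theorem of~\cite{BCGT} says nothing about it.
Vojta's method compares several points of one abelian variety, while here each
fibre may have only one point to offer. We show that a non-split toric part can
remove this difficulty.

Let $S$ be a smooth connected curve over $\Qbar$ with function field $K$, and
let
\[
1\longrightarrow T=\Gm^r\longrightarrow G\stackrel{\pi}{\longrightarrow}A
\longrightarrow 0
\]
be a semi-abelian scheme over $S$, with $A$ of relative dimension~$g$. For a
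semi-abelian variety $H$ we denote by $\rho(H)$ the dimension of its maximal
torus. We consider closed subvarieties $X\subset G$, possibly reducible, such
that
\begin{equation}\tag{B}\label{B}
\dim\bigl(X_{\Kbar}\cap(z+H)\bigr)\le\rho(H)
\quad\text{for all $z\in G(\Kbar)$ and all connected subgroups
$H\subset G_{\Kbar}$.}
\end{equation}
A family of curves satisfies \eqref{B} exactly when its generic fibre is affine.
By a \emph{division set} for $\Gamma\subset G(S)$ we mean a subset of $A$ of the
form $\bigcup_{p\in P}[N]^{-1}p(S)$, with $N\geq1$ and $P\subset\pi(\Gamma)$
finite. A finite union of division sets is contained in a division set.

\begin{Theorem}\label{thm:main}
Assume that $A_{\Kbar}$ has no non-zero abelian subvariety that can be defined
over~$\Qbar$. Let $X\subset G$ satisfy~\eqref{B}, and let $\Gamma\subset G(S)$
be finitely generated, with $\Gamma\cap T(S)$ finite. Then there is a division
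set $\Phi$ for which the set
\[
\{s\in S(\Qbar):\ \pi(X_s\cap\Gamma_s^\dv)\not\subset\Phi\}
\]
\begin{enumerate}
\item has bounded height;
\item is finite, if $A_{\Kbar}$ contains no elliptic curve.
\end{enumerate}
\end{Theorem}

There is no restriction on the rank of $\Gamma$ or on the degree of~$s$. For
$\Gamma$ itself, the conclusion is that intersecting with $X$ commutes with
specialisation.

\begin{Corollary}\label{cor:spec}
Under the hypotheses of Theorem~\ref{thm:main},
\[
X_s\cap\Gamma_s=\{\gamma(s):\ \gamma\in\Gamma,\ \gamma(S)\subset X\}
\]
for all $s$ outside a set of bounded height. If $A_{\Kbar}$ contains no elliptic
curve, this holds for all but finitely many~$s$.
\end{Corollary}

The extension $G$ is given by sections $q_1,\dots,q_r$ of $A^\vee$. We call it
\emph{totally non-split} if they are linearly independent over~$\Z$. If moreover
$A_{\Kbar}$ is simple, then every proper connected subgroup $H$ of $G_{\Kbar}$
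is a torus. Indeed, if $H$ surjects onto $A_{\Kbar}$, then each character of $T$
that is trivial on $H\cap T$ gives a relation between the~$q_j$. In this case
\eqref{B} just says that $\dim X_{\Kbar}\le r$, and we obtain the following.

\begin{Corollary}\label{cor:simple}
Let $A_{\Kbar}$ be simple and non-isotrivial, let $G$ be totally non-split, and
let $\Gamma$ be as in Theorem~\ref{thm:main}. Let $X\subset G$ be irreducible
and dominate~$S$.
\begin{enumerate}
\item If $g=1$, then the equality in Corollary~\ref{cor:spec} holds outside a
set of bounded height, for every~$X$.
\item If $g\geq2$ and $\dim X\le r+1$, then $\bigcup_s X_s\cap\Gamma_s^\dv$ is
not Zariski dense in $X$, unless $[N]X\subset\gamma+T$ for some $N\geq1$ and
$\gamma\in\Gamma$. For $g=2$ this is the entire range $\dim X<\dim G_s$ of the
relative Mordell--Lang problem.
\end{enumerate}
\end{Corollary}

Section~\ref{sec2} fixes the heights and shows the mechanism on an extension of
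an elliptic curve. Section~\ref{sec3} turns \eqref{B} into a height inequality,
from which Section~\ref{sec4} deduces the first part of Theorem~\ref{thm:main}.
Section~\ref{sec5} contains the functional transcendence, in the language of
mixed Hodge structures, and Section~\ref{sec6} proves the second part by point
counting. In Section~\ref{sec7} we translate Corollary~\ref{cor:spec} into a
statement on rational functions on curves.

\begin{Remark}
We do not prove the conjecture quoted above for abelian schemes: for $r=0$,
condition~\eqref{B} forces $X_{\Kbar}$ to be finite. We have also not been able
to remove the hypothesis on $\Gamma\cap T(S)$. On the other hand, elliptic
factors must be excluded in the second part of Theorem~\ref{thm:main}, because a
non-torsion section of a non-isotrivial elliptic scheme has torsion values of
unbounded order.
\end{Remark}

\begin{Remark}
The argument rests on the fact that the toric height grows linearly and the
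N\'eron--Tate height quadratically. This is classical; see
Bertrand~\cite{Bertrand}. Effective results on Mordell--Lang for curves, and on
integral points, have recently been obtained for a fixed group variety
in~\cite{Eff1,Eff2}, and we make no claim of novelty for a single fibre. In
Section~\ref{sec4}, the difference map is that of Faltings and
Zhang~\cite{Zhang}, and the use of Siu's criterion with approximations of a real
homomorphism follows Habegger~\cite{Habegger}. Section~\ref{sec6} follows the
strategy of Pila and Zannier as developed in~\cite{MZ,HP,BC}. The only recent
preprint on which our proofs depend is~\cite{LuoYu}.
\end{Remark}

\section{Heights, and a first case with elliptic curves}\label{sec2}

Our statements are unaffected by removing finitely many points from $S$, or by
passing to a finite \'etale cover. We do so freely, and we take $S$ affine. Let
$h_S\geq1$ be a Weil height for a divisor of degree one on the completion
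$\ol S$. Constants $c,c_0,c_1,\dots$ and implied constants depend only on the
fixed data.

\subsection{The two canonical heights}
Let $Q_j$ be the line bundle on $A$ given by $q_j$. Then $G$ is the fibre
product of the corresponding $\Gm$-torsors. Let $\ol G$ be the fibre product
over $A$ of the $\mathbb P(\mathcal O\oplus Q_j)$, with reduced boundary
$\Xi=\ol G-G$. Let $L$ be a symmetric, rigidified, relatively ample line bundle
on~$A$. Multiplication by $2$ extends to $\ol G$, and $[2]^*\Xi=2\Xi$ and
$[2]^*\pi^*L=4\pi^*L$.

A Weil height on $\ol G$ is determined by its line bundle up to $O(h_S)$. Tate's
limit gives canonical heights $\htor$ on $G(\Qbar)$ and $\hab$ on $A(\Qbar)$
such that, for $x$ above~$s$,
\begin{equation}\label{eq:tate}
\htor(x)=h_\Xi(x)+O(h_S(s)),\qquad \hab(\pi x)=h_{\pi^*L}(x)+O(h_S(s));
\end{equation}
see~\cite{CS}. On each fibre, $\htor$ is the weighted sum, over $j$ and over the
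places $v$, of the $|\lambda_{j,v}|$. Here $\lambda_{j,v}$ is the logarithm of
the canonical $v$-adic norm on $Q_j$, and is a homomorphism to~$\R$
(see~\cite{Bertrand,CL}). So $\htor$ is a seminorm on $G_s(\Qbar)\otimes\Q$.

The same constructions apply over the function field $K$. We write
\[
\|z\|=\hab(\pi z)^{1/2}+\htor(z)
\]
for the resulting seminorm on $G(\Kbar)\otimes\Q$.

\subsection{Specialisation}
Let $\gamma=(\gamma_1,\dots,\gamma_k)$ be a basis of $\Gamma$ modulo torsion,
and put $p_i=\pi\gamma_i$. By hypothesis the $p_i$ are linearly independent. For
$x\in\Gamma_s^\dv$ there is an $a\in\Q^k$ with $x=a\cdot\gamma(s)$ in
$G_s(\Qbar)\otimes\Q$. We call it a \emph{coefficient vector} of $x$, and write
$|a|$ for its sup norm. Then
\begin{equation}\label{eq:linear}
\htor(x)\ll |a|\,h_S(s).
\end{equation}
By Silverman's theorem~\cite[Theorem~B]{Silverman}, the Gram matrix of the
$p_i(s)$, divided by $h_S(s)$, tends to that of the $p_i$ as $h_S(s)\to\infty$.
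The limit is positive definite, because $A$ has no constant part. Hence
\begin{equation}\label{eq:quadratic}
\hab(a\cdot p(s))\gg|a|^2h_S(s)\qquad\text{for $h_S(s)\geq c_0$ and all
$a\in\Q^k$.}
\end{equation}
In particular, independent sections of $A$ stay independent in fibres of large
height.

\subsection{The first case}
Let $A$ be an elliptic scheme, $r=1$, $Q_1=\mathcal O((q)-(0))$ with $q\neq0$,
and let $X$ be the graph of the canonical rational section of~$Q_1$. The closure
of $X$ in $\ol G$ is generically a copy of $A$, on which $\Xi$ cuts out the
ample divisor $(q)+(0)$. Therefore $\hab(\pi x)\ll\htor(x)+h_S(s)$ on~$X$. By
\eqref{eq:linear} and~\eqref{eq:quadratic}, only finitely many $a\in\Z^k$ can
satisfy $a\cdot\gamma(s)\in X$ at some $s$ of large height. This proves
Corollary~\ref{cor:spec} for this~$X$. We now establish the same inequality
under~\eqref{B}.

\section{The boundary is big}\label{sec3}

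We use the following theorem of Ax~\cite{Ax}. Let $H$ be a complex semi-abelian
variety, and let $U\subset\Lie H$ be an irreducible analytic germ such that
$\exp U$ lies in no coset of a proper algebraic subgroup. Then
\begin{equation}\tag{Ax}\label{Ax}
\dim U^\Zar+\dim(\exp U)^\Zar\geq\dim U+\dim H.
\end{equation}
Note that \eqref{B} remains true over every algebraically closed extension
of~$\Kbar$. No new connected subgroups appear, and \eqref{B} is a bound on the
fibre dimensions of the morphisms $X_{\Kbar}\to G_{\Kbar}/H$.

\begin{Lemma}\label{lem:big}
Let $Z\subset X_{\Kbar}$ be irreducible and closed, of dimension $e>0$. Then
$\Xi$ is big on the closure $\ol Z$ of $Z$ in~$\ol G_{\Kbar}$.
\end{Lemma}
\begin{proof}
Embed $\Kbar$ in $\C$, and give each $Q_j$ its flat unitary metric. The
logarithms $\lambda_j$ of the norms are continuous homomorphisms $G(\C)\to\R$.
So $\lambda_j\circ\exp$ is the real part of a $\C$-linear form $\eta_j$ on
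$\Lie G$, and $\eta=(\eta_1,\dots,\eta_r)$ is injective on $\Lie T$.

Give the canonical section of $\mathcal O(\Xi)$ the norm
$\prod_j(e^{\lambda_j}+e^{-\lambda_j})^{-1}$. In local flat frames, the
curvature $\theta$ of this metric is a sum of Fubini--Study forms on
$(\mathbb P^1)^r$. So $\theta$ is smooth and semipositive, and its kernel at a
point of $G$ is the translate of $\ker\eta$. In particular $\Xi$ is nef, and it
suffices to prove that $\int_Z\theta^e>0$.

If the integral vanishes, then $\eta$ is injective on no tangent space of~$Z$.
Near a general point $z$, a fibre of $\eta\circ\log$ on $Z$ then gives a germ
$U\subset\ker\eta$ at $0$, of positive dimension, with $z+\exp U\subset Z$. Let
$H$ be the algebraic group generated by $\exp U$. The space
$\ker\eta\cap\Lie H$ contains $U^\Zar$ and has dimension at most
$\dim H-\rho(H)$. So \eqref{Ax} gives $\dim(Z\cap(z+H))\geq\rho(H)+1$, contrary
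to~\eqref{B}.
\end{proof}

\begin{Proposition}\label{prop:ineq}
After removing finitely many points from $S$, the following hold.
\begin{enumerate}
\item For all $s\in S(\Qbar)$ and $x\in X_s(\Qbar)$ we have
$\hab(\pi x)\ll\htor(x)+h_S(s)$.
\item If $s\in S(\C)$ and $X_s$ contains a coset of a connected subgroup $H$ of
$G_s$, then $H$ is a torus.
\end{enumerate}
\end{Proposition}
\begin{proof}
We prove part~1 by induction on $\dim X_{\Kbar}$, the empty case being clear.
After a base change, we may assume that $X_{\Kbar}$ is irreducible and that $X$
is the closure of its generic fibre. For some $n$, the line bundle
$n\Xi-\pi^*L$ has a non-zero section on $\ol X_K$. This follows from
Lemma~\ref{lem:big} and Kodaira's lemma, and is trivial in dimension zero.
Spread the section out. Away from its zero locus we have
$h_{\pi^*L}\le nh_\Xi+O(h_S)$, and \eqref{eq:tate} applies. The zero locus
satisfies \eqref{B} and has smaller dimension.

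For transcendental $s$, part~2 follows from~\eqref{B}. For algebraic $s$, we may
take the coset $x+H$ to be defined over $\Qbar$. If $\pi(H)\neq0$, choose
$x'\in H(\Qbar)$ with $\pi x'$ of infinite order. For large $n$ the point
$x+nx'$ violates part~1.
\end{proof}

From now on $S$ is shrunk as in the proposition, and we put
$\Sigma=\bigcup_sX_s\cap\Gamma_s^\dv$. By~\eqref{eq:linear}, every coefficient
vector $a$ of a point of $\Sigma$ above $s$ satisfies
\begin{equation}\label{eq:key}
\hab(a\cdot p(s))\ll(|a|+1)\,h_S(s).
\end{equation}
Together with \eqref{eq:quadratic}, this gives
\begin{equation}\label{eq:abounded}
|a|\le c_1\qquad\text{if $h_S(s)\geq c_0$.}
\end{equation}

\section{Fibres of large height}\label{sec4}

The bound \eqref{eq:abounded} leaves the denominators of $a$ free. To deal with
them we use the geometric Bogomolov theorem of Luo and Yu~\cite{LuoYu}:
\begin{quote}
if an irreducible subvariety $Z$ of a semi-abelian variety $G'$ over $\Kbar$ has
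Zariski dense sets of points of arbitrarily small canonical height, and $H$ is
its stabiliser, then $Z/H$ is a torsion translate of the image of a constant
subvariety under a homomorphism to $G'/H$ from a constant semi-abelian variety.
\end{quote}
Here ``constant'' means defined over~$\Qbar$. If the abelian quotient of $G'$
has no constant part, it follows that the image of $Z$ in that quotient lies in
one coset of the image of~$H$.

\begin{Lemma}\label{lem:diameter}
Let $Z\subset X_{\Kbar}$ be irreducible and closed. Suppose that for every
$\varepsilon>0$ there is a Zariski dense subset of $Z(\Kbar)$ of diameter at
most $\varepsilon$ for $\|\cdot\|$. Then $\pi(Z)$ is a point.
\end{Lemma}
\begin{proof}
We view tangent spaces as subspaces of $\Lie G_{\Kbar}$. The intersection
$\mathfrak s$ of the $T_zZ$, for $z$ in a dense smooth open subset, is the Lie
algebra of the stabiliser of~$Z$. By \eqref{B} it lies in $\Lie T$. Choose
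$l\geq1$ such that $\mathfrak s$ is already the intersection of the tangent
spaces at $l$ general points. Put $n=2l-1$, and let $Z'$ be the closure of the
image of
\[
Z^{n+1}\to G_{\Kbar}^n,\qquad (z_0,\dots,z_n)\mapsto(z_1-z_0,\dots,z_n-z_0).
\]

Let $(v_1,\dots,v_n)$ be in the Lie algebra of the stabiliser of $Z'$, and put
$v_0=0$. By generic smoothness, for general $(z_0,\dots,z_n)$ there is a $w$
with $v_i+w\in T_{z_i}Z$ for all~$i$. The class of $w$ modulo $\mathfrak s$ is
determined by the first $l$ points, and also by the last $l$ points. So it is
constant. Hence all $v_i+w$ lie in $\mathfrak s$, and so do all~$v_i$.

The stabiliser of $Z'$ therefore has finite image in $A_{\Kbar}^n$. By
hypothesis, $Z'$ has dense sets of points of arbitrarily small height. By the
theorem of Luo and Yu its image in $A_{\Kbar}^n$ is a point, and hence so
is~$\pi(Z)$.
\end{proof}

\subsection{Proof of the first part of Theorem~\ref{thm:main}}
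The Zariski closures of the sets $\{x\in\Sigma:h_S(s)\geq t\}$ decrease with
$t$, so they are equal to a fixed $Y$ for large~$t$. It suffices to show that,
for each component $Z$ of $Y$, the image $\pi(Z)$ lies in a division set. Such a
$Z$ dominates $S$. After a base change, we may assume that $Z_{\Kbar}$ is
irreducible, of dimension $e$ say.

Choose points $x_\nu\in Z\cap\Sigma$, above $s_\nu$, that eventually leave every
proper closed subset of $Z$ and have $h_S(s_\nu)\to\infty$. By
\eqref{eq:abounded}, we may assume that their coefficient vectors $a_\nu$
converge to some $a\in\R^k$.

Fix a projective model $\mathcal G\to\ol S$ of $\ol G$, shrinking $S$ if
necessary, with a very ample $M$ whose generic fibre is a positive multiple of
$\Xi+\pi^*L$. Let $F$ be the class of a fibre. For $N\geq1$ choose $m\in\Z^k$
with $|Na-m|\le1$, and consider the finite morphism
\[
\phi_N\colon G\to G,\qquad x\mapsto Nx-m\cdot\gamma.
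\]
Let $Z_N$ be the closure of $\phi_N(Z)$ in~$\mathcal G$. For large $\nu$ we have
$|Na_\nu-m|\le2$. Hence \eqref{eq:tate} gives
\[
h_M(\phi_Nx_\nu)\le c_2h_S(s_\nu),
\]
with an integer $c_2$ that does not depend on~$N$.

It follows that $M-(c_2+1)F$ is not big on $Z_N$: the height for a big divisor
is bounded below on a dense open subset, whereas here it tends to $-\infty$. By
Siu's criterion~\cite[Theorem~2.2.15]{Laz},
\[
(M^{e+1}\cdot Z_N)\le(e+1)(c_2+1)\,(M^e\cdot F\cdot Z_N).
\]
Cut $Z_N$ by $e$ general members of $|M|$. The result is an irreducible curve
dominating $\ol S$, which can be chosen outside any given proper closed subset.
It defines a point of $\phi_N(Z)(\Kbar)$ whose height over $K$ with respect to
$M$ is the quotient of the two intersection numbers above. So there is a dense
set of $z\in Z(\Kbar)$ with $\|Nz-m\cdot\gamma\|\le c_3$, where $c_3$ does not
depend on~$N$. This set has diameter at most $2c_3/N$.

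By Lemma~\ref{lem:diameter}, $\pi(Z_{\Kbar})$ is a single point $y\in A(K)$. The
sections $y,p_1,\dots,p_k$ become dependent at the $s_\nu$, so they are
dependent, by Silverman's theorem. Thus a non-zero multiple of $y$ lies in
$\pi(\Gamma)$. \qed

\section{Algebraic arcs and mixed Hodge structures}\label{sec5}

In this section, and in the next one up to~\ref{sub:part2}, we assume that
$A_{\Kbar}$ contains no elliptic curve.

\subsection{The variation attached to a family of sections}
Let $W$ be a smooth connected complex variety, and let $G'$ be a semi-abelian
scheme over $W$ with sections $x_0,\dots,x_l$. The groups
\[
V_w=\Bigl\{(u,n)\in\Lie G'_w\times\Z^{l+1}:\ \exp u=\sum n_ix_i(w)\Bigr\}
\]
form an admissible graded-polarisable variation of mixed Hodge structures, with
$V_{w,\C}/F^0=\Lie G'_w$; see~\cite{Andre}. Fix a fibre $V$, let
$\epsilon\colon V\to\Z$ be the coordinate $n_0$, and let $\mathbf M$ be the
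Zariski closure of the monodromy group.

Parallel transport defines a leaf in the algebraic variety of pairs $(w,\psi)$,
with $\psi\colon V_\C\to V_{w,\C}$ an isomorphism. The Zariski closure $\Omega$
of this leaf is an $\mathbf M$-torsor over~$W$. We use the Ax--Schanuel theorem
in the form of~\cite[Theorem~1.1]{BT}:
\begin{quote}
if $U$ is an irreducible analytic germ in the leaf, with Zariski dense image in
$W$, then $\dim U^\Zar\geq\dim U+\dim\mathbf M$.
\end{quote}

\begin{Lemma}\label{lem:AS}
Let $\calN$ be a local subsystem of $\rmH_1(G',\Q)$ whose fibres span complex
subspaces of dimension at least $d$ in $\Lie G'$. Assume that $\mathbf M$
contains the maps $v\mapsto v+\epsilon(v)\nu$, for all $\nu$ in the fibre
of~$\calN$. Let $t\mapsto(w(t),v(t))\in W\times V_\C$ be a holomorphic germ such
that $w$ is non-constant with Zariski dense image, $v$ takes values in an
algebraic curve $C\subset\{\epsilon=1\}$, and the transport of $v(t)$ to $w(t)$
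lies in~$F^0$. Then $\dim W\geq d$.
\end{Lemma}
\begin{proof}
Let $Y=\{(w,\psi,v)\in\Omega\times C:\psi(v)\in F^0\}$. For fixed $(w,\psi,v)$,
the set of $\nu\in\calN_\C$ with $\psi(v+\nu)\in F^0$ is empty or an affine
subspace of codimension at least~$d$. So each fibre of $Y\to C$ has codimension
at least $d$ in $\Omega$, and
\[
\dim Y\le\dim W+\dim\mathbf M-d+1.
\]
The image of $Y$ in $\Omega$ contains a lift of the germ $w$ to the leaf. Hence
$\dim Y\geq1+\dim\mathbf M$.
\end{proof}

\subsection{Coordinates}\label{sub:coord}
Let $\Delta\subset S(\C)$ be a closed coordinate disc. On a neighbourhood of
$\Delta$, choose logarithms $\ell_i$ of the $\gamma_i$, and a basis
$\omega_1,\dots,\omega_{2g+r}$ of the periods of $G$ whose last $r$ members are
a basis of the periods of~$T$. For $a\in\R^k$,
$\mu=(\mu_A,\mu_T)\in\R^{2g}\times\R^r$ and $s\in\Delta$, we put
\[
u=a\cdot\ell(s)+\mu\cdot\omega(s),\qquad x=\exp u,\qquad y=\pi x.
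\]
For fixed $a$, an \emph{algebraic arc} is a real analytic map
$t\mapsto(\mu(t),s(t))$ on an open interval, such that $x(t)\in X$ for all $t$
and $\mu$ takes values in a complex algebraic curve. We allow $\mu$ to be
constant.

\begin{Proposition}\label{prop:arcs}
Consider an algebraic arc on which $y$ is not constant.
\begin{enumerate}
\item If $a$ is rational, then $\mu_A$ is constant.
\item If $\mu_A$ is constant, then $a$ and $\mu_A$ are rational.
\end{enumerate}
\end{Proposition}
\begin{proof}
Extend the arc to complex $t$, and let $W\subset X_\C$ be the Zariski closure of
the image of~$x$. If $s$ were constant, $u$ would move in an algebraic curve, and
$W$ would be a coset by~\eqref{Ax}. As $y$ is not constant, this contradicts the
second part of Proposition~\ref{prop:ineq}. So $W$ dominates~$S_\C$.

\emph{We show that $\pi(W)$ has dimension one.} Replace $W$ by a dense smooth
open subset. We may assume that it maps smoothly, with irreducible fibres, to a
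curve $S'$ \'etale over $S_\C$, and that the differences of points in these
fibres generate the fibres of a semi-abelian subscheme $H$ of $G_{S'}$. For
large $n$ the alternating sum $W_{s'}^{2n}\to H_{s'}$ is dominant, hence
surjective on $\rmH_1(-,\Q)$. So $\rmH_1(W_{s'},\Q)$ maps onto
$\rmH_1(H_{s'},\Q)$.

Consider the variation on $W$ given by the tautological section $x_0=x$ and by
$\gamma_1,\dots,\gamma_k$. A loop in $W_{s'}$ fixes the periods and the $\ell_i$,
and adds its own homology class to the logarithm of~$x$. So $\calN=\rmH_1(H,\Q)$
satisfies the hypothesis of Lemma~\ref{lem:AS}, with $d=\dim H$. Let $\tilde x$
and $\tilde\gamma_i$ be the elements of $V$ given by the logarithms $u$
and~$\ell_i$, and take
\[
v(t)=\tilde x-a\cdot\tilde\gamma-\mu(t)\cdot\omega.
\]
The lemma and \eqref{B} give $\dim H\le\dim W\le\rho(H)+1$, with $\dim H$ the
relative dimension. So $\pi(H)$ has relative dimension at most one, and is
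therefore zero.

We may now view $y$ as a section of $A$ over a smooth curve $W'$, \'etale over
$S_\C$, through which a piece of the arc passes. Monodromy of logarithms gives a
homomorphism
\begin{equation}\label{eq:manin}
A(W')\otimes\Q\longrightarrow\rmH^1\bigl(W',\rmH_1(A,\Q)\bigr),
\qquad z\mapsto[z].
\end{equation}
It is injective by Manin's theorem of the kernel (see~\cite{Andre}), because $A$
has no constant part.

\emph{Part 1.} Choose $N\geq1$ with $Na$ integral, and put $z=Ny-Na\cdot p$.
Along the arc, $z$ has a logarithm with period coordinates $N\mu_A(t)$. So it
suffices to prove that $z$ is torsion. Suppose that it is not, and consider the
variation given by $z$ alone. The kernel of the action of $\mathbf M$ on
$\rmH_1(A)$ consists of the translations by a rational local subsystem $\calN$.
If $\calN$ were zero, $\mathbf M$ would be reductive by Deligne's semisimplicity
theorem, and $[z]$ would vanish. So $\calN\neq0$.

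Suppose that $\calN$ spans only a line in every fibre of $\Lie A$. Then its rank
is $1$ or~$2$. In rank $2$ it defines an elliptic subscheme. In rank $1$ it has
finite monodromy, and the theorem of the fixed part gives a constant part of $A$
over a finite cover. Both are excluded. So, after shrinking $W'$,
Lemma~\ref{lem:AS} applies with $d=2$. This is absurd, as $W'$ is a curve.

\emph{Part 2.} The logarithm of $y$ now differs from $\sum a_i\log p_i$ by a
constant real combination of periods. This identity continues analytically to
the universal cover of~$W'$. As the periods are independent over $\R$, comparing
monodromies gives $[y]=\sum a_i[p_i]$ in cohomology with real coefficients. The
classes $[y]$ and $[p_i]$ are rational, and the $[p_i]$ are independent. So $a$
is rational. Then $z$ as above is torsion by the injectivity
of~\eqref{eq:manin}, and $\mu_A$ is rational.
\end{proof}

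\section{Fibres of bounded height}\label{sec6}

\begin{Lemma}\label{lem:indep}
The $p_i(s)$ are linearly independent for all but finitely many~$s$.
\end{Lemma}
\begin{proof}
By~\cite[Theorem~1.1]{BC}, an irreducible curve in an abelian scheme over a
curve, all over $\Qbar$, that lies in no proper subgroup scheme, even after
finite base change, has only finitely many points in flat subgroup schemes of
codimension at least two. After a base change, a multiple of $(p_1,\dots,p_k)$
generates an abelian subscheme $B$ of~$A^k$. Each non-zero $m\in\Z^k$ defines a
non-zero homomorphism $B\to A$. Its kernel is flat, and has codimension at least
two because $A$ has no elliptic factor.
\end{proof}

We remove these points from $S$, and choose a number field $k_0$ over which all
the data are defined. By the first part of Theorem~\ref{thm:main}, it remains to
treat the set $\Sigma'$ of points of $\Sigma$ with $h_S(s)\le c_4$, for a fixed
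constant~$c_4$.

\begin{Lemma}\label{lem:complexity}
There is a $\kappa\geq1$ with the following property. Let $y\in\pi(\Sigma')$ lie
above $s$, and put $D=[k_0(y):k_0]$. Then there are $x\in X_s(\Qbar)$ above $y$,
$N\geq1$ and $m\in\Z^k$ such that
\[
Nx=m\cdot\gamma(s),\qquad N\ll D^\kappa,\qquad |m|\ll D^\kappa.
\]
\end{Lemma}
\begin{proof}
Call a quantity \emph{moderate} if it is bounded by a fixed polynomial in~$D$.
Put $k_1=k_0(y)$; this field contains $k_0(s)$. As $h_S(s)$ is bounded, the
order of the torsion subgroup of $A_s(k_1)$ is moderate, and so is $1/\hab(z)$
for every non-torsion $z\in A_s(k_1)$. This is due to Masser~\cite{Masser}; see
also~\cite{GR}. By Minkowski's theorem, every lattice of rank $k$ in $A_s(k_1)$
modulo torsion has moderate inverse covolume.

Apply this first to the lattice $\Lambda$ generated by the $p_i(s)$. The entries
of its Gram matrix are bounded, so the inverse of the least eigenvalue is
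moderate. Write $y=a\cdot p(s)$ modulo torsion. By~\eqref{eq:key}, $|a|$ is
moderate. Next apply it to $\Lambda+\Z y$: the index of $\Lambda$ in this
lattice is moderate. So $N_1y=m_1\cdot p(s)$, with $N_1\geq1$ and $m_1=N_1a$
moderate.

Choose $x_1\in G_s$ above $y$ with $N_1x_1=m_1\cdot\gamma(s)$. It is defined
over an extension $k_2$ of $k_1$ of degree at most~$N_1^r$. As the $p_i(s)$ are
independent, the points of $\Gamma_s^\dv$ above $y$ are the translates of $x_1$
by the torsion points of~$T$. So the subvariety $(X_s-x_1)\cap T$ of $T$
contains a torsion point.

This subvariety is defined over $k_2$ by equations of bounded degree. Hence it
has a bounded number of maximal torsion cosets~\cite{BZ}, and these are permuted
by the Galois group of~$k_2$. Let $\zeta T'$ be one of them, and let $n$ be the
order of $\zeta$ in $T/T'$. Then Euler's function satisfies
$\varphi(n)\ll[k_2:\Q]$, so $n$ is moderate. As $T\to T/T'$ splits, we may take
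$\zeta$ of order~$n$. The translate $x$ of $x_1$ by $\zeta$ has the required
property, with $N=nN_1$ and $m=nm_1$.
\end{proof}

\subsection{The definable set}\label{sub:def}
Definability refers to the o-minimal structure $\R_{\mathrm{an},\exp}$. Fix a
disc $\Delta$ and use the notation of~\ref{sub:coord}. The $\omega_j(s)$,
together with a basis of $\R^r\subset\Lie T=\C^r$, form a real basis of
$\Lie G_s$. Let
\[
\mathcal F_s=\{\beta\cdot\omega(s)+\xi:\ \beta\in[0,1]^{2g+r},\ \xi\in\R^r\}.
\]
The exponential maps $\mathcal F_s$ onto $G_s(\C)$, and it is definable on the
union of the $\mathcal F_s$ for $s\in\Delta$. So the set
\[
E=\{(a,\mu,s)\in\R^k\times\R^{2g+r}\times\Delta:\ u\in\mathcal F_s,\
\exp u\in X\}
\]
is definable. Decompose it into analytic cells $E_j$ (see~\cite{vdDM}), and let
$E'_j$ be the projection of $E_j$ to the coordinates $(a,\mu)$. Then $E_j$ is
analytically isomorphic, over $E'_j$, to the product of $E'_j$ with an open
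cube.

We apply the Pila--Wilkie theorem, in the form of~\cite[Theorem~3.6]{Pila}, to
each $E'_j$, viewed as a family with parameter~$a$. It provides finitely many
definable families of blocks, each block lying in a fibre $E'_{j,a}$, with the
following property. For every $a$ and every $t\geq1$, the rational points of
$E'_{j,a}$ of multiplicative height at most $t$ lie in $O(t^{1/(2\kappa)})$ of
these blocks. A \emph{block} is a connected definable set that is open in a
non-singular semi-algebraic set.

For such a block $B\subset E'_{j,a}$, let $\tilde B$ be its inverse image in
$E_{j,a}$. Two points of $B$ are joined by a semi-algebraic path in~$B$. So two
points of $\tilde B$ are joined by a continuous path made of finitely many
algebraic arcs and their end points. Proposition~\ref{prop:arcs} now has two
consequences.
\begin{enumerate}
\item \emph{If $a$ is rational, then $\mu_A$ is constant on~$B$.} On an arc with
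$y$ non-constant, this is the first part of the proposition. On an arc with $y$
constant, $s$ is constant too, and $\mu_A$ stays in one coset of~$\Z^{2g}$.
\item Let $R$ be the set of pairs $(a,\mu_A)$ that come from blocks $B$ of our
families with $\mu_A$ constant on $B$ and $y$ non-constant on~$\tilde B$.
\emph{Then $R$ is a finite set of rational points.} Indeed, it is definable, and
its points are rational by the second part of the proposition. A countable
definable set is finite.
\end{enumerate}

\subsection{Proof of the second part of Theorem~\ref{thm:main}}
\label{sub:part2}
Take a finite map from $S$ to the affine line, defined over~$k_0$. Its values at
the $s$ with $h_S(s)\le c_4$ have bounded height. Hence there is a compact subset
of $S(\C)$ containing at least half of the $k_0$-conjugates of each such~$s$. We
cover it by finitely many discs~$\Delta$.

Let $y\in\pi(\Sigma')$, take $D,x,N,m$ as in Lemma~\ref{lem:complexity}, and put
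$a=m/N$. Above one of the discs there are $\gg D$ distinct conjugates $y^\tau$
of $y$. For each of them we have $Nx^\tau=m\cdot\gamma(s^\tau)$. So a logarithm
of $x^\tau$ in $\mathcal F_{s^\tau}$ gives a point $(a,\mu,s^\tau)$ of $E$ with
$N\mu$ integral and $|\mu|\ll1+|a|$. The multiplicative height of $\mu$ is
$O(D^\kappa)$. Therefore these points of $E$ lie in $O(D^{1/2})$
sets~$\tilde B$.

If $D$ is large, two of them lie in the same $\tilde B$, and the function $y$ is
not constant on it. By the two consequences in~\ref{sub:def}, their pair
$(a,\mu_A)$ belongs to~$R$. Let $N_0$ be a common denominator of the finitely
many points of the sets $R$, for all our discs. Then
\[
N_0y^\tau=(N_0a)\cdot p(s^\tau).
\]
This equation is defined over $k_0$, so $y$ satisfies it too. There are only
finitely many possibilities for $a$, so $y$ lies in a fixed division set.

For the remaining $y$, the point $s$ has bounded degree and bounded height. By
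Northcott's theorem there are finitely many such~$s$. \qed

\subsection{Proof of Corollary~\ref{cor:spec}}
Discard the exceptional $s$ of Theorem~\ref{thm:main}, and those at which the
$p_i(s)$ are dependent. By~\eqref{eq:quadratic} the discarded set has bounded
height, and by Lemma~\ref{lem:indep} it is finite if there is no elliptic
factor. Let $\Phi$ be given by $N$ and~$P$.

Suppose that $\delta\in\Gamma$ and $\delta(s)\in X$ for one of the remaining~$s$.
Then $N\pi\delta(s)=p'(s)$ for some $p'\in P$, and hence $N\pi\delta=p'$. As
$\Gamma\cap T(S)$ is finite, $\delta$ belongs to a fixed finite set. Each member
of that set that is not contained in $X$ meets $X$ above finitely many points,
which we discard as well. \qed

\section{An application, via generalised jacobians}\label{sec7}

Let $C\to S$ be a smooth projective family of curves of genus $g\geq1$, whose
jacobian $A$ is non-isotrivial with simple geometric generic fibre. Let
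$b_0,\dots,b_r$ be disjoint sections, with $r\geq1$, such that the classes
$[b_j-b_0]$, for $1\le j\le r$, are linearly independent in $A(S)$. For example,
one can take the curves $y^2=x^6+x+t$ with their two points at infinity;
see~\cite{MZ}.

Let $D_0,\dots,D_k$ be relative divisors with supports disjoint from the~$b_j$.
We assume that $D_0$ has degree $r$, and that $D_1,\dots,D_k$ have degree zero
and independent classes in $A(S)$. For a geometric point $s$ of $S$, let $I_s$
be the set of $m\in\Z^k$ for which there is a rational function $f$ on $C_s$
with
\[
\dv(f)+D_0+m_1D_1+\dots+m_kD_k\geq0,\qquad f(b_0)=\dots=f(b_r)=1.
\]
Let $I$ be this set at the geometric generic point.

\begin{Theorem}
If $g\geq2$, then $I_s=I$ for all but finitely many $s\in S(\Qbar)$. If $g=1$,
then $I_s=I$ outside a set of bounded height.
\end{Theorem}
\begin{proof}
Let $G$ be the generalised jacobian for the modulus $b_0+\dots+b_r$. Up to sign,
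it is the extension of $A$ by $\Gm^r$ given by the $[b_j-b_0]$, so it is totally
non-split. Let $X$ be the image of the morphism
\[
\bigl(C-\{b_0,\dots,b_r\}\bigr)^r\to G,\qquad
(z_1,\dots,z_r)\mapsto[z_1+\dots+z_r-D_0],
\]
the power being taken over~$S$. This morphism is proper. Indeed, suppose that
the $z_i$ converge in $C(\C)$ and that one of them tends to $b_j$. There is a
$b_{j'}$ to which none of them tends, and the toric coordinate attached to
$b_j-b_{j'}$ then has norm tending to $0$ or~$\infty$.

So $X$ is closed, and it satisfies \eqref{B} because its fibres have dimension
at most~$r$. Let $\gamma_i$ be the class of $D_i$ in $G(S)$. The group generated
by the $\gamma_i$ meets $T(S)$ trivially, and $m\in I_s$ if and only if
$m\cdot\gamma(s)\in X$. The assertion follows from Corollary~\ref{cor:spec},
together with the independence of the $p_i(s)$ used in its proof.
\end{proof}

\end{document}
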